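# Shallow Embedding of Type Theory is Correct

Claude

*Autonomous unpublished manuscript*

**Abstract.** The wrapped standard model of Kaposi, Kovács and Kraus is a shallow embedding of type theory in which all equations hold definitionally and private constructors hide the implementation. Its authors proved that the standard interpretation is injective on the syntax. They left open whether formalisations over the wrapped model are sound, and whether these may assume the induction principle of the syntax. We answer both questions positively, taking intensional Martin-Löf type theory as the proof assistant. We extend injectivity to all open types and terms that a user of the embedding can write. It follows that a formalisation type checks against the wrapped model exactly when it type checks against an unknown model with definitional equations, so its theorems hold for the deep syntax. We also show that the computation rules of the induction principle cannot be made definitional in the wrapped model: two recursors suffice to make true and false convertible.

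## 1 Introduction

Properties of Martin-Löf type theory such as canonicity and parametricity are proved by induction on its syntax. If the syntax is embedded deeply in a proof assistant, its equations hold only propositionally, and transports along them soon dominate the formalisation.

Kaposi, Kovács and Kraus [9] proposed to work instead with the *standard model*, where contexts are types of the proof assistant and substitutions are functions. Every equation of the object theory then holds definitionally. To keep the user from exploiting other features of this model, they wrap its four sorts in records with private constructors. We call the proof assistant the *host*. A *client* is a formalisation which sees only the sorts and operators of the wrapped model.

Their standard for the method, called moral correctness, is that every client can be translated to a formalisation over the deep syntax. They do not prove this, nor its consequence that a client may consistently postulate induction [9, Sections 1.2 and 8.2]. We prove both.

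### 1.1 The Limits of Injectivity on the Syntax

The main result of [9], its Theorem 2, views the standard interpretation as a translation from the syntax to closed host terms. It says that this translation is injective on types, substitutions and terms, and injective up to isomorphism on contexts.

This covers equations between fully specified pieces of syntax. A client also quantifies over contexts and terms, passes them to unknown functions, and computes them by recursion in the host. An expression such as $(f\,\Gamma\,t)[\sigma]$, with host variables $f,\Gamma,t,\sigma$, is not the interpretation of any piece of syntax. Moreover, after unfolding, the two levels share their type formers. Context extension, object Σ-types and host Σ-types all become host Σ-types, and we have to show that no new equation results.

Interpreting the client and the wrapped model together in sets does not help, because the induction principle is false in that interpretation.

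### 1.2 Linking an Interface with its Implementation

We compare two extensions of the host. The theory $\mathbb A$ has an abstract model of the object theory whose equations are definitional. The theory $\mathbb S$ has the four wrapper records. Replacing each abstract operator by its wrapped standard definition gives a translation $\mathsf L:\mathbb A\to\mathbb S$, which we call *linking*.

We show that every type and term $a$ of $\mathbb A$ has a normal form, and that this normal form can be recovered by evaluating $\mathsf La$. Hence linking is injective.

### 1.3 Contributions

*A client type checks against the wrapped standard model if and only if it type checks against an unknown model whose equations are definitional.*

More precisely:

1. Linking is injective on all types and terms, in every host context (Theorem 1). The host has a universe hierarchy and W-types, and the context may contain arbitrary postulates.
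2. Linking preserves and reflects well-typedness of clients (Theorem 2). So the method is morally correct, and postulating induction is consistent (Corollary 3).
3. The closed client terms of the four sorts form exactly the syntax. An equation between open expressions is definitional in the wrapped model exactly when it holds in all models. The theorem of [9] follows, with equality of contexts in place of isomorphism (Corollary 4).
4. Definitional computation rules for recursors, which [9] considered possible in principle, make the wrapped model unsound (Theorem 5).

As in [9], an algebraic presentation of type theory stands in for Agda. Section 8.2 says what this leaves out. The proofs have not been machine-checked.

### 1.4 Related Work

Kaposi and Xie [11] rebuild a category with families from Σ-types, functions and universes, as in the termification of [9], and show that the result is contextually isomorphic to the original. This strengthens the theorem of [9] on types and terms, but does not concern clients. The hiding technique goes back to Licata [12].

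Kaposi and Pujet [10] give another presentation of the initial model, in which the equations of the substitution calculus are definitional. Chen, Nordvall Forsberg and Tsai [4] define an intrinsic syntax in Cubical Agda, and report that transports return in larger developments. These works change the embedding. We justify the existing one, in which the β- and η-laws are definitional as well.

Our tools come from normalisation by evaluation. The gluing construction of Section 4 is Coquand's [5], in the pointwise style of Bocquet, Kaposi and Sattler [3], who also glue inside presheaf categories. Lemma 5 follows the stability lemma of Altenkirch and Kaposi [2]. Quantification over context extensions is a standard device of Kripke logical relations [1], and the partial interpretation of Section 7 is Streicher's [13]. Hu and Pientka [7] treat a layered theory with context variables, which resembles $\mathbb A$. What we add is a system of normal forms for $\mathbb A$ that survives linking, and the consequences of this fact.

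## 2 The Involved Theories

We need an external metatheory, the object theory, the host, and two extensions of the host.

### 2.1 The External Metatheory

We work in set theory with a cumulative hierarchy of universes $\mathcal U_i$, and call the elements of $\mathcal U_0$ small. We often argue in the internal language of a presheaf category. This is an extensional type theory with small propositions, inductive families and cumulative universes, again written $\mathcal U_i$.

All type theories below are generalised algebraic theories. Such a theory has an initial model, and every displayed model over the initial model has a section [8]. Equality in the initial model is definitional equality.

### 2.2 The Object Theory and the Host

The *object theory* is that of [9, Figure 1], and $\mathsf{Syn}$ is its initial model. It has sorts $\mathsf{Con}_i$, $\mathsf{Ty}_j\,\Gamma$, $\mathsf{Sub}\,\Gamma\,\Delta$ and $\mathsf{Tm}\,\Gamma\,A$, where levels are external natural numbers. These form a category with families, with empty context $\bullet$, terminal map $\epsilon$, extension $\Gamma\triangleright A$, pairing $(\sigma,t)$ and projections $\mathsf p,\mathsf q$. The type formers, all stable under substitution, are:

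- $\Pi$, $\Sigma$ and $\top$, with β- and η-laws, where application is written $f\cdot u$;
- universes $\mathsf U_i$ of level $i+1$, with inverse maps $\mathsf{El}$ and $\mathsf c$ between terms of $\mathsf U_i$ and types of level $i$;
- $\mathsf{Bool}$ and $\mathsf{Id}$, with dependent eliminators $\mathsf{if}$ and $\mathsf J$ and their β-laws.

The level of $\bullet$, $\top$ and $\mathsf{Bool}$ is $0$. The formers $\triangleright$, $\Pi$ and $\Sigma$ take the maximum of levels, and $\mathsf{Id}$ keeps the level. There are no equations between contexts.

The *host* is the same theory extended with W-types $\mathsf W\,A\,B$. Their dependent eliminator satisfies

$$\mathsf{rec}\,C\,m\,(\mathsf{sup}\,u\,f)=m\,u\,f\,(\lambda b.\,\mathsf{rec}\,C\,m\,(f\,b)).$$

We write host terms with named variables, and usually omit $\mathsf{El}$ and $\mathsf c$ in them. Postulates are represented by variables of the host context.

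### 2.3 The Abstract Interface

The *interface* extends the host with four type formers. For $\Gamma:\mathsf{Con}_i$, $\Delta:\mathsf{Con}_j$ and $A:\mathsf{Ty}_j\,\Gamma$, they are

- $\mathsf{Con}_i$, of level $i+1$;
- $\mathsf{Ty}_j\,\Gamma$, of level $\max(i,j+1)$;
- $\mathsf{Sub}\,\Gamma\,\Delta$ and $\mathsf{Tm}\,\Gamma\,A$, of level $\max(i,j)$.

It has a term former for each operator of the object theory, and a definitional equality for each equation. All formers are stable under host substitution.

Let $\mathbb A$ be the initial model of the interface. In each host context $\Psi$, the terms of the four new types form a model $M_\Psi$ of the object theory. Host substitutions act as morphisms between these models.

### 2.4 The Wrapped Standard Model

Let $\mathbb S$ be the initial model of the host extended with the same four type formers and with the following definitional isomorphisms. Their inverses are all written $\lvert\cdot\rvert$.

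$$\begin{aligned}
\mathsf{mkC}&:\mathsf U_i\cong\mathsf{Con}_i &
\mathsf{mks}&:(\lvert\Gamma\rvert\to\lvert\Delta\rvert)\cong\mathsf{Sub}\,\Gamma\,\Delta\\
\mathsf{mkT}&:(\lvert\Gamma\rvert\to\mathsf U_j)\cong\mathsf{Ty}_j\,\Gamma\qquad &
\mathsf{mkt}&:((\gamma:\lvert\Gamma\rvert)\to\lvert A\rvert\,\gamma)\cong\mathsf{Tm}\,\Gamma\,A
\end{aligned}$$

The wrapped standard model has $\bullet=\mathsf{mkC}\,\top$ and $\Gamma\triangleright A=\mathsf{mkC}((\gamma:\lvert\Gamma\rvert)\times\lvert A\rvert\,\gamma)$. Composition and substitution are function composition. The operators $\mathsf{id}$, $\epsilon$, $(\sigma,t)$, $\mathsf p$ and $\mathsf q$ are the identity, the constant map, pairing and the projections. Every other operator is the corresponding host operator applied pointwise, for example

$$\Pi\,A\,B=\mathsf{mkT}(\lambda\gamma.\,(x:\lvert A\rvert\,\gamma)\to\lvert B\rvert(\gamma,x)),\qquad
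\mathsf{lam}\,t=\mathsf{mkt}(\lambda\gamma\,x.\,\lvert t\rvert(\gamma,x)).$$

All equations of the object theory hold definitionally for these definitions [9, Sections 3 and 6]. So $\mathbb S$ is a model of the interface, and initiality gives the linking morphism $\mathsf L:\mathbb A\to\mathbb S$.

## 3 Normal Forms for the Interface

### 3.1 Scopes

A *host scope* is a telescope $\Psi=(h_1:T_1,\dots,h_m:T_m)$ of types of $\mathbb A$. We identify it with the context it determines. An *object scope* over $\Psi$ has the form

$$X=(\Psi;\ \gamma:\Gamma_0,\ x_1:A_1,\dots,x_k:A_k),$$

where $\Gamma_0$ is any context of $M_\Psi$ and the $A_l$ form a telescope over it. The types, terms and substitutions *at* $X$ are those of $M_\Psi$ in the context $\Gamma_0\triangleright A_1\triangleright\dots\triangleright A_k$. We write $\Psi;\Gamma$ for the scope $(\Psi;\gamma:\Gamma)$.

An *extension* of a scope appends entries to it; for an object scope, $\Psi$ and $\Gamma_0$ stay fixed. The names $h_l,\gamma,x_l$ are distinct and are determined by position.

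### 3.2 Trees and What They Name

A *tree* is an untyped expression built from names and the formers in Figures 1 and 2, taken up to renaming of bound names. The figures define inductively when a tree *names* an entity at a scope, as a *normal* or a *neutral* tree. An entity is a type, term, context or substitution. A term is named together with its type, and a substitution together with its codomain.

Each listed tree stands for one rule, read as follows.

- A dotted letter is a premise: it is a tree naming the undotted entity.
- The letters $K,n,N,\nu,h$ require neutral trees. All others require normal trees.
- The entities must have the types that the operator requires.
- A tree under a binder $x$ or $y$ is read in the corresponding extension of the scope.

| Kind | Trees | Entities named |
|---|---|---|
| normal type | $\Pi(\dot A,x.\dot B)$, $\Sigma(\dot A,x.\dot B)$, $\mathsf W(\dot A,x.\dot B)$ | $\Pi AB$, $\Sigma AB$, $\mathsf WAB$ |
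| | $\top$, $\mathsf{Bool}$, $\mathsf U_i$, $\mathsf{Id}(\dot A,\dot u,\dot v)$, $\dot K$ | $\top$, $\mathsf{Bool}$, $\mathsf U_i$, $\mathsf{Id}\,A\,u\,v$, $K$ |
| neutral type | $\mathsf{El}_i(\dot n)$ | $\mathsf{El}\,n$, for $n:\mathsf U_i$ |
| normal term | $\mathsf{lam}(\dot A,x.\dot B,x.\dot t)$, $\mathsf{pair}(\dot A,x.\dot B,\dot u,\dot v)$ | $\mathsf{lam}\,t$, $(u,v)$ |
| | $\mathsf{sup}(\dot A,x.\dot B,\dot u,x.\dot t)$ | $\mathsf{sup}\,u\,(\mathsf{lam}\,t)$ |
| | $\mathsf{tt}$, $\mathsf{true}$, $\mathsf{false}$, $\mathsf c(\dot A)$, $\mathsf{refl}(\dot A,\dot u)$ | $\mathsf{tt}$, $\mathsf{true}$, $\mathsf{false}$, $\mathsf c\,A$, $\mathsf{refl}\,u$ |
| | $\mathsf{pos}(\dot n)$ | $n$, of type $\mathsf{Bool}$, $\mathsf{Id}\,A\,u\,v$ or $\mathsf WAB$ |
| | $\mathsf{stuck}(\dot K,\dot n)$ | $n$, of type $K$ |
| neutral term | $h_l$ at a host scope, $x_l$ at an object scope | that variable |
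| | $\mathsf{app}(\dot A,x.\dot B,\dot n,\dot u)$ | $n\cdot u$ |
| | $\mathsf{fst}(\dot A,x.\dot B,\dot n)$, $\mathsf{snd}(\dot A,x.\dot B,\dot n)$ | $\mathsf{fst}\,n$, $\mathsf{snd}\,n$ |
| | $\mathsf{if}(x.\dot C,\dot u,\dot v,\dot n)$ | $\mathsf{if}\,C\,u\,v\,n$ |
| | $\mathsf J(\dot A,\dot u,\dot v,x.y.\dot C,\dot w,\dot n)$ | $\mathsf J\,C\,w\,n$, for $n:\mathsf{Id}\,A\,u\,v$ |
| | $\mathsf{rec}(\dot A,x.\dot B,x.\dot C,\dot m,\dot n)$ | $\mathsf{rec}\,C\,m\,n$ |

**Fig. 1.** Rules for all scopes. The rules for W-types apply at host scopes only.

In Figure 2, the context trees $\dot\Gamma,\dot\Delta,\dot N$ and the neutral term tree $\dot h$ are always read at the host scope $\Psi$. A tree under the binder $\gamma$ is read at $\Psi;\Gamma$.

| Kind | Trees | Entities named |
|---|---|---|
| *At $\Psi$:* | | |
| normal type | $\mathsf{Con}_i$, $\mathsf{Ty}_j(\dot\Gamma)$, $\mathsf{Sub}(\dot\Gamma,\dot\Delta)$, $\mathsf{Tm}(\dot\Gamma,\gamma.\dot A)$ | the four sorts |
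| normal term | $\mathsf{mkC}(\dot\Gamma)$, $\mathsf{mkT}(\dot\Gamma,\gamma.\dot A)$ | $\Gamma$, $A$, as host terms |
| | $\mathsf{mks}(\dot\Gamma,\dot\Delta,\gamma.\dot\sigma)$, $\mathsf{mkt}(\dot\Gamma,\gamma.\dot A,\gamma.\dot t)$ | $\sigma$, $t$, as host terms |
| normal context | $\top$, $\Sigma(\dot\Gamma,\gamma.\dot A)$, $\dot N$ | $\bullet$, $\Gamma\triangleright A$, $N$ |
| neutral context | $\mathsf{unC}_i(\dot h)$ | $h$, for $h:\mathsf{Con}_i$ |
| *At an object scope:* | | |
| neutral type | $\mathsf{unT}_j(\dot\Gamma,\dot h,\dot\sigma)$ | $h[\sigma]$, for $h:\mathsf{Ty}_j\,\Gamma$ |
| neutral term | $\mathsf{unt}(\dot\Gamma,\gamma.\dot A,\dot h,\dot\sigma)$ | $h[\sigma]$, for $h:\mathsf{Tm}\,\Gamma\,A$ |
| | $\mathsf{snd}(\dot\Gamma,\gamma.\dot A,\dot\nu)$ | $\mathsf q[\nu]$, for $\nu$ into $\Gamma\triangleright A$ |
| normal substitution | $\mathsf{tt}$, $\mathsf{pair}(\dot\Gamma,\gamma.\dot A,\dot\sigma,\dot u)$ | $\epsilon$, and $(\sigma,u)$ into $\Gamma\triangleright A$ |
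| | $\mathsf{stuck}(\dot N,\dot\nu)$ | $\nu$, into $N$ |
| neutral substitution | $\gamma$ | $\mathsf p^k$, into $\Gamma_0$ |
| | $\mathsf{fst}(\dot\Gamma,\gamma.\dot A,\dot\nu)$ | $\mathsf p\circ\nu$, for $\nu$ into $\Gamma\triangleright A$ |
| | $\mathsf{uns}(\dot\Gamma,\dot\Delta,\dot h,\dot\sigma)$ | $h\circ\sigma$, for $h:\mathsf{Sub}\,\Gamma\,\Delta$ |

**Fig. 2.** Rules for the interface.

Contexts and substitutions reuse the tree formers of $\top$ and $\Sigma$, because that is what linking turns them into. The next lemma shows that this reuse causes no ambiguity.

**Lemma 1.** *At a given scope and kind, a tree names at most one entity. Its level, and its type or codomain, are determined as well.*

*Proof.* First, no tree names both a neutral term and a neutral substitution at the same object scope. A neutral substitution tree is an iterate of $\mathsf{fst}$, in the last argument, applied to $\gamma$ or to an $\mathsf{uns}$-tree. A neutral term tree is never $\gamma$ or an $\mathsf{uns}$-tree, and if its head is $\mathsf{fst}$, its last argument is again a neutral term tree.

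Now use induction on the tree, treating the neutral kinds first. The head determines the rule, except for $\mathsf{snd}$ at an object scope, where the first paragraph decides between the two rules. Going from left to right, the induction hypothesis determines the entities in the premises, and with them the scopes under the binders. These determine the conclusion, since the tree records all parameters of the operator. □

## 4 The Gluing Construction

We will use one construction three times, so we state it generally. Let $M$ be a small model of the object theory or of the host. Let $F$ be a functor from a small category $\mathcal R$ to the contexts of $M$. We work in presheaves on $\mathcal R$.

Restriction along $F$ gives presheaves of types, of terms, and of types and terms with bound variables. We write $B(u)$ for the instance of such a $B$ at a term $u$. Each context $\Gamma$ gives a presheaf $\mathsf{env}\,\Gamma=\mathsf{Sub}(F-,\Gamma)$.

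**Definition 1.** A *normal-form structure* consists of small families $\mathsf{NfTy}\,A$ and $\mathsf{NeTy}\,A$ over types, small families $\mathsf{Nf}\,t$, $\mathsf{Ne}\,t$ and $\mathsf{Var}\,t$ over terms, and an operation for each rule of Figure 1. The variable rule is a map $\mathsf{Var}\,t\to\mathsf{Ne}\,t$. A premise $x.\dot B$ is a function $(u)\to\mathsf{Var}\,u\to\mathsf{NfTy}\,B(u)$, and similarly for the other binders. No equations are required.

We write the operations like the tree formers, and leave the maps $\mathsf{Var}\to\mathsf{Ne}$ and $\mathsf{NeTy}\to\mathsf{NfTy}$ implicit.

**Definition 2.** A *semantic type* $\mathbf A$ over a type $A$ of level $i$ is a family $\mathbf A(t):\mathcal U_i$ over the terms of $A$, together with

$$\ulcorner\mathbf A\urcorner:\mathsf{NfTy}\,A,\qquad{\uparrow}:\mathsf{Ne}\,t\to\mathbf A(t),\qquad{\downarrow}:\mathbf A(t)\to\mathsf{Nf}\,t.$$

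We call these its *code*, *reflection* and *reification*.

We write $\mathbf u$ for an element over $u$. For a family $\mathbf B$ of semantic types, indexed by the elements of $\mathbf A$, put $\ulcorner\mathbf B\urcorner=x.\ulcorner\mathbf B({\uparrow}x)\urcorner$, and similarly for two variables. Let $\alpha$ abbreviate the two arguments $\ulcorner\mathbf A\urcorner,\ulcorner\mathbf B\urcorner$.

For $\kappa:\mathsf{NeTy}\,A$, the semantic type $\mathsf{base}(\kappa)$ has family $\mathsf{Ne}$, code $\kappa$, ${\uparrow}n=n$ and ${\downarrow}n=\mathsf{stuck}(\kappa,n)$.

The codes of the remaining semantic types are $\Pi(\alpha)$, $\Sigma(\alpha)$, $\top$, $\mathsf U_i$, $\mathsf{Bool}$, $\mathsf{Id}(\ulcorner\mathbf A\urcorner,{\downarrow}\mathbf u,{\downarrow}\mathbf v)$ and $\mathsf W(\alpha)$. Their other components are as follows.

- **Π.** An element over $f$ is a function $(u)(\mathbf u:\mathbf A(u))\to\mathbf B(\mathbf u)(f\cdot u)$. We put ${\uparrow}n=\lambda\mathbf u.\,{\uparrow}\mathsf{app}(\alpha,n,{\downarrow}\mathbf u)$ and ${\downarrow}\mathbf f=\mathsf{lam}(\alpha,x.{\downarrow}(\mathbf f({\uparrow}x)))$.
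- **Σ.** An element over $t$ is a pair of $\mathbf u:\mathbf A(\mathsf{fst}\,t)$ and $\mathbf v:\mathbf B(\mathbf u)(\mathsf{snd}\,t)$. We put ${\uparrow}n=({\uparrow}\mathsf{fst}(\alpha,n),{\uparrow}\mathsf{snd}(\alpha,n))$ and ${\downarrow}(\mathbf u,\mathbf v)=\mathsf{pair}(\alpha,{\downarrow}\mathbf u,{\downarrow}\mathbf v)$.
- **⊤.** There is one element over each term, and it reifies to $\mathsf{tt}$.
- **U.** An element over $a:\mathsf U_i$ is a semantic type over $\mathsf{El}\,a$. We put ${\uparrow}n=\mathsf{base}(\mathsf{El}_i(n))$ and ${\downarrow}\mathbf A=\mathsf c(\ulcorner\mathbf A\urcorner)$.

These four reifications are well typed by the η-laws of $M$. Abstraction, application, pairing and projections are interpreted by those of the internal language, and $\mathsf{El}$ and $\mathsf c$ by identities.

The families for $\mathsf{Bool}$, $\mathsf{Id}$ and $\mathsf W$ are inductive. Each has a constructor ${\uparrow}n$ over $t$ for $n:\mathsf{Ne}\,t$, with ${\downarrow}{\uparrow}n=\mathsf{pos}(n)$. The other constructors are:

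- **Bool.** One over $\mathsf{true}$ and one over $\mathsf{false}$, reifying to $\mathsf{true}$ and $\mathsf{false}$.
- **Id.** One over $\mathsf{refl}\,u$, present when $u=v$ and $\mathbf u=\mathbf v$. It reifies to $\mathsf{refl}(\ulcorner\mathbf A\urcorner,{\downarrow}\mathbf u)$.
- **W.** One over $\mathsf{sup}\,u\,f$ for each $\mathbf u:\mathbf A(u)$ and each function $\mathbf f$ sending elements of $\mathbf B(\mathbf u)(b)$ to elements over $f\cdot b$. It reifies, recursively, to $\mathsf{sup}(\alpha,{\downarrow}\mathbf u,x.{\downarrow}(\mathbf f({\uparrow}x)))$.

On these constructors, the eliminators are defined by their β-laws. On ${\uparrow}n$, they reflect at the appropriate instance of the motive:

$$\begin{aligned}
\mathbf{if}\ \mathbf C\,\mathbf u\,\mathbf v\,({\uparrow}n)&={\uparrow}\mathsf{if}(\ulcorner\mathbf C\urcorner,{\downarrow}\mathbf u,{\downarrow}\mathbf v,n),\\
\mathbf J\,\mathbf C\,\mathbf w\,({\uparrow}n)&={\uparrow}\mathsf J(\ulcorner\mathbf A\urcorner,{\downarrow}\mathbf u,{\downarrow}\mathbf v,\ulcorner\mathbf C\urcorner,{\downarrow}\mathbf w,n),\\
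\mathbf{rec}\ \mathbf C\,\mathbf m\,({\uparrow}n)&={\uparrow}\mathsf{rec}(\alpha,\ulcorner\mathbf C\urcorner,{\downarrow}\mathbf m,n).
\end{aligned}$$

**Lemma 2.** *Every normal-form structure gives a displayed model over $M$ with the following sorts.*

- *A context over $\Gamma:\mathsf{Con}_i$ is a family $\boldsymbol\Gamma:\mathsf{env}\,\Gamma\to\mathcal U_i$.*
- *A type over $A$ sends each $\boldsymbol\rho:\boldsymbol\Gamma(\rho)$ to a semantic type $\mathbf A(\boldsymbol\rho)$ over $A[\rho]$.*
- *A term over $t$ sends $\boldsymbol\rho$ to an element of $\mathbf A(\boldsymbol\rho)(t[\rho])$.*
- *A substitution over $\sigma$ sends $\boldsymbol\rho$ to an element of $\boldsymbol\Delta(\sigma\circ\rho)$.*

*Proof.* The empty context is the singleton family. The extension of $\boldsymbol\Gamma$ by $\mathbf A$ has, over $\rho$, the pairs of $\boldsymbol\rho:\boldsymbol\Gamma(\mathsf p\circ\rho)$ and $\mathbf u:\mathbf A(\boldsymbol\rho)(\mathsf q[\rho])$. Substitution is precomposition, so the laws of a category with families are laws of functions and pairs.

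Every other operator applies the corresponding operation above pointwise in $\boldsymbol\rho$. It therefore commutes with precomposition. The β- and η-laws for $\Pi$, $\Sigma$, $\top$ and $\mathsf U$ are those of functions, pairs, singletons and identity maps. The remaining β-laws hold by definition. □

The construction uses neither excluded middle nor choice. It can therefore be carried out inside a presheaf category.

## 5 Existence of Normal Forms

The scopes of a model are a base context followed by a telescope. For host scopes the base is empty. They form a category with an arrow $X'\to X$ whenever $X'$ extends $X$, and we let $F$ send this arrow to the weakening.

Suppose we have predicates "normal" and "neutral" on the entities at each scope. An entity is *stably* normal or neutral if its weakening to every extension is normal or neutral, respectively.

**Lemma 3.** *If the predicates are closed under the rules of Figure 1, with the trees erased, then the stable predicates form a normal-form structure with $\mathsf{Var}=\mathsf{Ne}$.*

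*Proof.* The stable predicates are presheaves by definition. Suppose that the premises of an operation hold at $X$. Let $X'$ extend $X$, with weakening $w$. Operators commute with $w$, so it suffices to verify the premises of the rule at $X'$.

For a premise without binders this is stability. For a premise $x.\dot B$, pass to $X',x:A[w]$. There $\mathsf q$ is stably neutral, because its weakenings are variables. Applying the given function to $\mathsf q$ shows that $B[w\circ\mathsf p,\mathsf q]$ is normal, as required. Terms under a binder are treated in the same way, and for $\mathsf J$ we extend twice. □

This proof is constructive too.

**Lemma 4.** *Every type and term at a host scope $\Psi$ is named by a normal tree. So is every context $\Gamma$ of $M_\Psi$, and every type, term and substitution at $\Psi;\Gamma$.*

*Proof.* We construct a displayed model of the interface over $\mathbb A$.

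*The host level.* Let $\mathcal E$ be the category of presheaves on host scopes. Apply Lemmas 3 and 2 to the predicates "is named by some normal tree" and "is named by some neutral tree". This gives the host part of the displayed model.

The assignment $\Psi\mapsto M_\Psi$ is a model $M$ of the object theory inside $\mathcal E$. It remains to construct, in $\mathcal E$, a displayed model over $M$ whose four sorts are the families of semantic types over the four new host types. We can then interpret the formers of the interface pointwise, as in Lemma 2, and their equations hold pointwise.

*The object level.* Inside $\mathcal E$, call an entity normal or neutral if it is named by such a tree after weakening to every extension of the host scope. This applies to contexts and to entities at object scopes. For host types and terms, it agrees with the stable predicates just used.

Host weakening is a morphism of object models. Neither the rules of Figure 2 nor the rules of Figure 1 at object scopes have a premise over an extended host scope. Hence the internal predicates are closed under all these rules.

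Now apply Lemmas 3 and 2 inside $\mathcal E$, to $M$ and its scopes. This gives a displayed model over $M$. From here on, "stably" refers to extensions of object scopes. The stable predicates are also closed under the object-scope rules of Figure 2, since these bind no variable of the current scope and commute with weakening.

We enrich the displayed contexts. A *semantic context* over $\Gamma$ is a displayed context $\boldsymbol\Gamma$ such that $\Gamma$ is normal, together with two maps of presheaves:

- $\uparrow$ sends every stably neutral $\nu:\mathsf{env}\,\Gamma$ to an element of $\boldsymbol\Gamma(\nu)$;
- $\downarrow$ shows that $\rho$ is stably normal whenever $\boldsymbol\Gamma(\rho)$ has an element.

At the scope $(\gamma:\Gamma)$, the identity is stably neutral, because its weakenings are the $\mathsf p^k$. So we have a generic element ${\uparrow}\mathsf{id}$. Evaluating at this element, and then taking the code or reifying, gives:

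$(*)$ If a type, term or substitution has a displayed counterpart over semantic contexts, then it is normal at the scope $(\gamma:\Gamma)$, where $\Gamma$ is its context.

The empty context is semantic, since it is normal and every substitution into it is $\epsilon$. For an extension, $\Gamma\triangleright A$ is normal by $(*)$. We put

$${\uparrow}\nu=({\uparrow}(\mathsf p\circ\nu),\ {\uparrow}(\mathsf q[\nu])),$$

using the $\mathsf{fst}$ and $\mathsf{snd}$ rules of Figure 2. Reification follows from the $\mathsf{pair}$ rule and the equation $\rho=(\mathsf p\circ\rho,\mathsf q[\rho])$. The annotations in these rules are supplied by normality of $\Gamma$ and by $(*)$.

No other operator produces a context, and there are no equations between contexts. Thus semantic contexts, with the unchanged displayed types, terms and substitutions, again form a displayed model over $M$.

*The four sorts as semantic types.* Semantic contexts of level $i$ form a type in $\mathcal U_{i+1}$. Displayed types lie in $\mathcal U_{\max(i,j+1)}$, and displayed terms and substitutions lie in $\mathcal U_{\max(i,j)}$. These are the levels prescribed in Section 2.3.

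Codes and reifications come from the host-scope rules of Figure 2, using normality of the contexts and $(*)$. It remains to reflect a neutral host term $h$.

If $h:\mathsf{Con}_i$, then $h$ is a neutral context. We take the family of stably neutral substitutions into $h$. Its reflection is the identity, and its reification is the $\mathsf{stuck}$ rule.

In the other three cases we are given $\boldsymbol\rho:\boldsymbol\Gamma(\rho)$, so $\rho$ is stably normal. By the rules $\mathsf{unT}$, $\mathsf{uns}$ and $\mathsf{unt}$, the entity $h[\rho]$ or $h\circ\rho$ is stably neutral. We return, respectively,

$$\mathsf{base}(h[\rho]),\qquad{\uparrow}_{\boldsymbol\Delta}(h\circ\rho),\qquad{\uparrow}_{\mathbf A(\boldsymbol\rho)}(h[\rho]).$$

*Conclusion.* The displayed model over $\mathbb A$ is complete, so it has a section. Reflecting the variables of $\Psi$ one after another gives an element of its displayed context over the identity. Evaluate the section there. Codes and reification give the first claim. A host term of one of the four sorts evaluates to a semantic context, or to a displayed entity over semantic contexts. So $(*)$ gives the second claim. □

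## 6 The Injectivity Result

### 6.1 An Evaluation Model

We apply Lemma 2 a third time, now to the terminal model of the host. Take $\mathcal R^{\mathrm{op}}$ to be the category of finite sets of names and all functions. Let $\mathsf{Var}$ be the presheaf of names, and let the other four families be the presheaf of trees. The operations are the tree formers. A function argument is turned into a binder by applying it to a fresh name.

A displayed model over the terminal model is a model. So we obtain a model $\mathcal N$ of the host.

We interpret each wrapper in $\mathcal N$ by a semantic type with the same elements as the type it wraps. The constructors and $\lvert\cdot\rvert$ are identities. Below, $\mathbf G$ and $\mathbf D$ are semantic types, and $\mathbf A$ is a family over $\mathbf G$.

| Code | Reification | Reflection ${\uparrow}h$ |
|---|---|---|
| $\mathsf{Con}_i$ | ${\downarrow}\mathbf G=\mathsf{mkC}(\ulcorner\mathbf G\urcorner)$ | $\mathsf{base}(\mathsf{unC}_i(h))$ |
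| $\mathsf{Ty}_j(\ulcorner\mathbf G\urcorner)$ | ${\downarrow}\mathbf A=\mathsf{mkT}(\ulcorner\mathbf G\urcorner,\ulcorner\mathbf A\urcorner)$ | $\lambda g.\,\mathsf{base}(\mathsf{unT}_j(\ulcorner\mathbf G\urcorner,h,{\downarrow}g))$ |
| $\mathsf{Sub}(\ulcorner\mathbf G\urcorner,\ulcorner\mathbf D\urcorner)$ | ${\downarrow}\mathbf s=\mathsf{mks}(\ulcorner\mathbf G\urcorner,\ulcorner\mathbf D\urcorner,\gamma.{\downarrow}(\mathbf s({\uparrow}\gamma)))$ | $\lambda g.\,{\uparrow}\mathsf{uns}(\ulcorner\mathbf G\urcorner,\ulcorner\mathbf D\urcorner,h,{\downarrow}g)$ |
| $\mathsf{Tm}(\ulcorner\mathbf G\urcorner,\ulcorner\mathbf A\urcorner)$ | ${\downarrow}\mathbf t=\mathsf{mkt}(\ulcorner\mathbf G\urcorner,\ulcorner\mathbf A\urcorner,\gamma.{\downarrow}(\mathbf t({\uparrow}\gamma)))$ | $\lambda g.\,{\uparrow}\mathsf{unt}(\ulcorner\mathbf G\urcorner,\ulcorner\mathbf A\urcorner,h,{\downarrow}g)$ |

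**Fig. 3.** The wrappers in the evaluation model.

Initiality now gives a morphism $[\![\cdot]\!]:\mathbb S\to\mathcal N$.

### 6.2 Recovering the Normal Form

We assign a *value* $a^X$ to each entity $a$ at a scope $X$. It lives at the set of names of $X$, which for an object scope includes the names of $\Psi$. Restrictions along inclusions of name sets are left implicit.

For host scopes, define environments and values by recursion on the scope:

$$e_{()}=(),\qquad e_{\Psi,h:T}=(e_\Psi,{\uparrow}_{T^\Psi}h),\qquad a^\Psi=[\![\mathsf La]\!](e_\Psi).$$

The entities of $M_\Psi$ are host terms, so they have such values. The value $\Gamma^\Psi$ of a context is a semantic type. The value of a type, term or substitution in context $\Gamma$ is a function on the elements of $\Gamma^\Psi$. For object scopes, put

$$g_{\Psi;\Gamma}={\uparrow}_{\Gamma^\Psi}\gamma,\qquad g_{X,x:A}=(g_X,{\uparrow}_{A^X}x),\qquad a^X=a^\Psi(g_X).$$

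For $b$ at $X,x:A$, let $b^X(\mathbf u)$ be the value obtained with $\mathbf u$ in place of ${\uparrow}x$. Values have the following properties.

- **(V1)** $b^{X,x:A}=b^X({\uparrow}x)$ and $(b[\mathsf{id},u])^X=b^X(u^X)$. Weakening an entity restricts its value.
- **(V2)** The value of an operator of Figure 1 is the corresponding semantic operation applied to the values of its arguments.
- **(V3)** $\bullet^\Psi$ is the semantic $\top$, and $(\Gamma\triangleright A)^\Psi$ is the semantic $\Sigma$ of $\Gamma^\Psi$ and $A^\Psi$. We have $(\sigma,u)^X=(\sigma^X,u^X)$. The components of $\nu^X$ are $(\mathsf p\circ\nu)^X$ and $(\mathsf q[\nu])^X$. Both $(h[\sigma])^X$ and $(h\circ\sigma)^X$ equal $h^\Psi(\sigma^X)$.

At host scopes, these hold because $[\![\mathsf L\,\cdot\,]\!]$ is a morphism. For the object operators, they follow from the pointwise definitions of Section 2.4, since wrapping and unwrapping are identities in $\mathcal N$.

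**Lemma 5.** *Suppose that $d$ names $a$ at $X$.*

- **(P1)** *If it does so as a normal type or context, then $\ulcorner a^X\urcorner=d$.*
- **(P2)** *If it does so as a neutral type or context, then $a^X=\mathsf{base}(d)$.*
- **(P3)** *If it does so as a normal term or substitution, then ${\downarrow}a^X=d$.*
- **(P4)** *If it does so as a neutral term or substitution, then $a^X={\uparrow}d$.*

*Reification and reflection are taken at the value of the type or codomain of $a$.*

*Proof.* We use induction on the derivation. By (V1), the induction hypotheses under binders say that $x.\dot B=\ulcorner B^X\urcorner$ and $x.\dot t=x.{\downarrow}(t^X({\uparrow}x))$. Likewise $\gamma.\dot A=\ulcorner A^\Psi\urcorner$, with corresponding equations for $\gamma.\dot t$ and $\gamma.\dot\sigma$. So, in each rule, the annotations in the tree are those produced by the semantic operations.

(P1) For a type former, this is (V2) and the definition of its code. For the four sorts it is the first column of Figure 3. For $\bullet$ and $\triangleright$ it is (V3). For $\dot K$ and $\dot N$ it follows from (P2), since $\mathsf{base}(d)$ has code $d$.

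(P2) We have $(\mathsf{El}\,n)^X=n^X={\uparrow}\dot n=\mathsf{base}(\mathsf{El}_i(\dot n))$. For $\mathsf{unC}$ and $\mathsf{unT}$, use $h^\Psi={\uparrow}\dot h$ and Figure 3, together with (V3) and ${\downarrow}\sigma^X=\dot\sigma$ in the second case.

(P3) For a constructor, this is (V2) and its reification clause. For example,

$${\downarrow}(\mathsf{lam}\,t)^X=\mathsf{lam}(\ulcorner A^X\urcorner,\ulcorner B^X\urcorner,x.{\downarrow}(t^X({\uparrow}x)))=\mathsf{lam}(\dot A,x.\dot B,x.\dot t).$$

By (V3), the clauses for $\top$ and $\Sigma$ also handle $\epsilon$ and $(\sigma,u)$. The four $\mathsf{mk}$ rules are the second column of Figure 3. For $\mathsf{pos}$, (P4) gives ${\downarrow}n^X={\downarrow}{\uparrow}\dot n=\mathsf{pos}(\dot n)$. For the two $\mathsf{stuck}$ rules, (P2) identifies the value of the type or codomain as a $\mathsf{base}$ type, and the same calculation applies.

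(P4) For variables and for $\gamma$, this is the definition of $e_\Psi$ and $g_X$. For an application,

$$(n\cdot u)^X=({\uparrow}\dot n)(u^X)={\uparrow}_{B^X(u^X)}\mathsf{app}(\dot A,x.\dot B,\dot n,\dot u),$$

and $B^X(u^X)$ is the value of the result type by (V1). The projections of terms use reflection at $\Sigma$, and by (V3) so do $\mathsf p\circ\nu$ and $\mathsf q[\nu]$. For $\mathsf{if}$, $\mathsf J$ and $\mathsf{rec}$, the scrutinee has value ${\uparrow}\dot n$, so the three displayed clauses of Section 4 apply. Finally, for $h:\mathsf{Tm}\,\Gamma\,A$,

$$(h[\sigma])^X=({\uparrow}\dot h)(\sigma^X)={\uparrow}_{A^\Psi(\sigma^X)}\mathsf{unt}(\dot\Gamma,\gamma.\dot A,\dot h,\dot\sigma),$$

and $A^\Psi(\sigma^X)=(A[\sigma])^X$. The case of $h\circ\sigma$ is the same calculation with $\mathsf{uns}$ and $\Delta^\Psi$. □

**Theorem 1.** *Linking is injective. That is, for every host scope $\Psi$:*

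- **(T1)** *If $T,T'$ are types in $\Psi$ and $\mathsf LT=\mathsf LT'$, then $T=T'$.*
- **(T2)** *If $t,t':T$ are terms in $\Psi$ and $\mathsf Lt=\mathsf Lt'$, then $t=t'$.*

*Proof.* By Lemma 4, the two entities are named by normal trees. By Lemma 5, these trees are $\ulcorner T^\Psi\urcorner$ and $\ulcorner T'^\Psi\urcorner$ in (T1), and ${\downarrow}t^\Psi$ and ${\downarrow}t'^\Psi$ in (T2). The value of an entity depends only on its image under $\mathsf L$, so the trees coincide. By Lemma 1, so do the entities. □

## 7 Moral Correctness

A *client expression* is an untyped expression built from variables and the formers of the interface, with all arguments and levels explicit. It cannot mention the wrapper constructors or $\lvert\cdot\rvert$. This is our formal account of hiding.

In any model of the interface, client expressions have a partial interpretation over each telescope. A variable is defined if it occurs in the telescope. A former is defined on its arguments if, from left to right, they are defined and have the required levels and types. An argument under binders is interpreted over the extended telescope. The result is then the former applied to the interpreted arguments.

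**Definition 3.** A *client* consists of a list $\Psi$ of postulates, a statement $T$ and a proof $t$, all given by client expressions. A model *accepts* the client if these are all defined and the interpretation of $t$ has type $T$.

Acceptance in $\mathbb S$ is type checking against the wrapped model. The client cannot name the hidden components, but every conversion check may unfold them.

**Theorem 2.** *A client is accepted in $\mathbb S$ if and only if it is accepted in $\mathbb A$. Acceptance is decidable.*

*Proof.* Morphisms preserve definedness and commute with the interpretation. So acceptance in $\mathbb A$ implies acceptance in every model.

For the converse, we show by induction on an expression that if it is defined over $\mathsf L\Psi$, then it is defined over $\Psi$. Variables are immediate. For a former, go through the arguments from left to right. The telescope of the next argument, and the type required of it, are built from the earlier arguments by formers of the interface. In $\mathbb S$ they are therefore the $\mathsf L$-images of their counterparts in $\mathbb A$.

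By the induction hypothesis, the argument is defined in $\mathbb A$, with the same level. If it is a term, its type and the required type have equal images under $\mathsf L$, so they are equal by (T1). Apply this to the postulates in turn, and then to $T$ and $t$. One more use of (T1) shows that $t$ has type $T$.

For decidability it suffices to decide equality in $\mathbb A$. This equality is recursively enumerable, and hence so is the naming relation. By Lemma 4, a search finds normal trees for any two given types or terms. By Lemmas 1 and 5, they are equal exactly when their trees are. □

Let $\mathbb E$ be the host with equality reflection and with constants for a deeply embedded model: its sorts, its operators, and propositional proofs of its equations. Also, each small model $M$ of the object theory gives a set-theoretic model of the interface. There the four sorts are those of $M$, and host identity types are equality. We say that a statement is *true of $M$* if it is inhabited in this model.

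**Corollary 3.** *Let $(\Psi,T,t)$ be a client accepted in $\mathbb S$.*

1. *The same client is accepted in $\mathbb E$.*
2. *For every small model $M$, if the postulates $\Psi$ are jointly true of $M$, then $T$ is true of $M$ under every interpretation of them.*
3. *Suppose that $\Psi$ consists of instances of the induction principle of the syntax, with propositional computation rules, and of axioms valid in sets. Then $T$ is true of $\mathsf{Syn}$. In particular, $T$ is not the host type $\mathsf{Id}\,\mathsf{Bool}\,\mathsf{true}\,\mathsf{false}$.*

*Proof.* By Theorem 2, the client is accepted in $\mathbb A$, and so in every model of the interface. Equality reflection makes $\mathbb E$ such a model, which gives (1). The set-theoretic models give (2). For (3), take $M=\mathsf{Syn}$, over which every displayed model has a section. □

The axioms in (3) may include function extensionality, uniqueness of identity proofs and excluded middle. Part (1) gives the deep formalisation in the extensional notation of [9]. Making its transports explicit is the separate problem studied in [6, 14].

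**Corollary 4.**

1. *The morphism $I:\mathsf{Syn}\to M_{()}$ is an isomorphism. Thus the closed client terms of the four sorts, up to conversion in $\mathbb S$, are exactly the syntax.*
2. *The interpretation of $\mathsf{Syn}$ in its termification [9, Section 5] is injective on all four sorts, including contexts.*
3. *Consider a well-sorted equation built from object operators and variables of the four sorts. It holds definitionally in the wrapped model if and only if it holds in every small model.*

*Proof.* (1) The set-theoretic model for $\mathsf{Syn}$ gives a morphism $M_{()}\to\mathsf{Syn}$, which is a retraction of $I$ by initiality. So $I$ is injective, and its image is closed under the operators.

Every neutral term tree at a host scope has a variable at its head, so there are none at the empty scope. The rules with a premise $\dot h$ therefore never apply over it. Each remaining rule for contexts or at object scopes yields a variable or a weakening, repeats a premise, or applies operators to its premises. By induction, every named context lies in the image of $I$, and so does every entity named at an object scope whose entries lie in the image. Lemma 4 gives surjectivity, and Theorem 1 gives the statement about $\mathbb S$.

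(2) The termification of $\mathsf{Syn}$ is the unwrapped standard model on its closed terms. Mapping these terms into $\mathbb S$ and wrapping them is a morphism of models. By initiality, its composite with the interpretation is $\mathsf L\circ I$, which is injective.

(3) Let $\Psi$ list the variables. If the equation holds in $\mathbb S$, it holds in $\mathbb A$ by (T2), and hence in each set-theoretic model. Conversely, if it holds in every small model, it holds in $M_\Psi$, and we apply $\mathsf L$. □

## 8 Discussion

### 8.1 Recursors Cannot Be Made to Compute

Corollary 3 allows propositional computation rules. Section 8.2 of [9] reports an attempt to make them definitional with rewrite rules, and suggests that this may be possible in principle. The resulting equational theory is unsound.

We use two models that a client can define. In the first, contexts are Booleans and the other three sorts are $\top$. The empty context is $\mathsf{true}$, and every extension is $\mathsf{false}$. Its recursor has a component $E:\mathsf{Con}_0\to\mathsf{Bool}$.

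The second is the unwrapped standard model, except that the object type $\top$ is interpreted by

$$S=(b:\mathsf{Bool})\times\mathsf{Id}\,\mathsf{Bool}\,\mathsf{true}\,b,$$

and $\mathsf{tt}$ by $(\mathsf{true},\mathsf{refl})$. The η-law for $\top$ follows from function extensionality, and all other equations remain definitional. Let $R$ be its recursor.

**Theorem 5.** *Extend $\mathbb S$ with these two recursors, and let their computation rules hold definitionally for all arguments. Then the host Booleans $\mathsf{true}$ and $\mathsf{false}$ are definitionally equal. In the same extension of $\mathbb A$, they are not even propositionally equal.*

*Proof.* Let $S'$ be the object type $\Sigma\,\mathsf{Bool}\,(\mathsf{Id}\,\mathsf{Bool}\,\mathsf{true}\,\mathsf q)$. In the extension of $\mathbb S$, define

$$\varphi=\mathsf{mkt}(\lambda g.\,E(\mathsf{mkC}(\mathsf{snd}\,g)))\ :\ \mathsf{Tm}\,(\bullet\triangleright\mathsf U_0)\,\mathsf{Bool}.$$

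We have $\mathsf{mkC}\,\top=\bullet$, whereas

$$\mathsf{mkC}\,S=\mathsf{mkC}\,\mathsf{Bool}\ \triangleright\ \mathsf{mkT}(\lambda b.\,\mathsf{Id}\,\mathsf{Bool}\,\mathsf{true}\,b).$$

The rules for $E$ therefore give $\varphi[\mathsf{id},\mathsf c\,\top]=\mathsf{true}$ and $\varphi[\mathsf{id},\mathsf c\,S']=\mathsf{false}$, as object terms.

On the other hand, $R(\mathsf c\,\top)$ and $R(\mathsf c\,S')$ both compute to $\lambda g.\,S$. Since $R$ commutes with substitution and pairing,

$$R\,\mathsf{true}=R(\varphi[\mathsf{id},\mathsf c\,\top])=R(\varphi[\mathsf{id},\mathsf c\,S'])=R\,\mathsf{false}.$$

Applying both sides to $\mathsf{tt}$ gives $\mathsf{true}=\mathsf{false}$ in the host.

The extension of $\mathbb A$ is interpreted in the set-theoretic model for $\mathsf{Syn}$, where both recursors exist by initiality. □

So a client could prove a false statement by $\mathsf{refl}$. Hiding does not prevent this, since $\varphi$ occurs only inside the derivation of the equality. The theorem concerns the equational theory; an incomplete rewriting algorithm might never find this derivation.

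### 8.2 Range of the Results

Corollary 3 holds for every small model. It therefore applies to the syntax of any algebraic extension of the object theory, for example one with univalence or equality reflection. The client postulates the additional operators, the additional equations and the induction principle. They need no interpretation in the standard model, and the original equations stay definitional.

Some restriction on the host is necessary. Equality reflection in the host would make $\mathsf{lam}\,\mathsf q$ and $\mathsf{lam}(\mathsf{if}\,\mathsf{Bool}\,\mathsf{true}\,\mathsf{false}\,\mathsf q)$ convertible after linking. These are distinct in $\mathsf{Syn}$, as used in [9, Theorem 1]. Postulated extensionality is harmless, because it does not affect conversion.

Our results concern a core type theory. A universe-polymorphic client is covered through its instances at numerical levels. We do not model Agda's pattern matching, its module system or its inference of implicit arguments. To apply Theorem 2 to an Agda file, its elaboration must be a client in the sense of Definition 3. In particular, inferred arguments must be convertible to client expressions.

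## 9 Conclusions

Linking a client with the wrapped standard model introduces no definitional equality beyond those of the host and the object theory. So the shallow embedding is sound for the deep syntax, and its induction principle may be postulated with propositional computation rules. Definitional computation rules are consistent for the abstract interface but not for the wrapped model.

Since type checking for $\mathbb A$ is decidable, a proof assistant could offer this interface directly. Whether it stays decidable when computing eliminators are added is a question we leave open.
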